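\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bX}{{\bf X}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\RS}{\mathrm{RS}_{n,k}(\ba)}

\begin{document}

\title{A Short Proof for Reed--Solomon Codes Against Permutations, Insertions, and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Con proved that, over large enough fields, some $[n,k]$ Reed--Solomon codes withstand an arbitrary permutation of the codeword followed by $n-2k+1$ insertions and deletions. This gives a fully anonymous gap-threshold version of Shamir's secret-sharing scheme. The known proof decomposes a matching between two codewords into cycles and paths, and uses two different arguments according to the number of cycles.

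We give a short, self-contained proof of the full theorem that needs no such decomposition. Each matched pair of positions yields a linear equation on two polynomials. For random evaluation points, the equations that compare two different positions are linearly independent with high probability. Each remaining equation has an evaluation point to itself, and is handled by counting the roots of one univariate polynomial.
\end{abstract}

\section{Introduction}

Reed--Solomon (RS) codes were designed for substitutions and erasures, where the receiver knows the position of every symbol. They also perform well when positions are lost. A linear $[n,k]$ code corrects at most $n-2k+1$ insertions and deletions (insdel errors) \cite{CGHL23}, and suitable RS codes meet this \emph{half-Singleton bound} \cite{CST23}.

Con \cite{Con25} showed that the bound can still be met when the codeword is first permuted arbitrarily. The motivation comes from anonymous secret-sharing \cite{EBG24,BGI25}. The shares in Shamir's scheme \cite{Sha79} form an RS codeword, so recovering the sharing polynomial from shares whose owners are unknown amounts to decoding from a permutation followed by deletions.

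In this paper, we give a simpler proof of Con's theorem. Apart from linear algebra, it uses only the Schwartz--Zippel--DeMillo--Lipton lemma.

\subsection{Setup and Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $\bX=(X_1,\ldots,X_n)$, and we let $\Fq^{<k}[x]$ be the space of polynomials of degree less than $k$ over the field with $q$ elements. For $\ba=(\alpha_1,\ldots,\alpha_n)\in\Fq^n$ with distinct entries, the associated RS code is
\[
\RS=\left\{(f(\alpha_1),\ldots,f(\alpha_n)) \mid f\in\Fq^{<k}[x]\right\}.
\]
Our terminology follows \cite{Con25}. A \emph{distinct-element sequence} is a sequence over $[n]$ without repetitions. Two such sequences $I,J$ \emph{agree} on coordinate $s$ if $I_s=J_s$, and \emph{disagree} on it otherwise.

\begin{defi}
The \emph{$t$-permutation-insdel adversary} reorders the symbols of a codeword in any way, and then makes at most $t$ insertions and deletions in total. A code is \emph{robust} against this adversary if no word can be produced from two different codewords.
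\end{defi}

\begin{lemma}[\cite{Sch80,Zip79,DL78}]\label{lem:sz}
If $P\in\Fq[\bX]$ is nonzero and has total degree at most $D$, then $P(\ba)=0$ with probability at most $D/q$ for a uniformly random $\ba\in\Fq^n$.
\end{lemma}

\subsection{Previous work}

\paragraph{Insdel errors.}
Safavi-Naini and Wang \cite{SNW02} expressed deletion correction for generalized RS codes as a rank condition. Con, Shpilka, and Tamo \cite{CST23} attached a $(2k-1)\times(2k-1)$ matrix $V_{I,J}(\bX)$ to each pair $I,J$ of increasing sequences of length $2k-1$. They proved that its determinant is nonzero whenever $I$ and $J$ agree on fewer than $k$ coordinates, and deduced that RS codes meet the half-Singleton bound. Con, Guo, Li, and Zhang \cite{CGLZ25} approached the bound over fields of linear size.

\paragraph{Permutations and insdel errors.}
Once permutations are allowed, $I$ and $J$ need not be increasing, and $\det V_{I,J}$ may vanish identically even when they agree on fewer than $k$ coordinates. Con \cite{Con25} therefore decomposes $(I,J)$ using its \emph{minimal equal sub-pairs}, which are the cycles of the graph with edges $J_s\to I_s$. If there are at most $k$ cycles, an induction with three cases shows that the determinant is nonzero. If there are more, the revised version of \cite{Con25} merges cycles until $k$ remain, and transfers a pair of colliding polynomials to the new graph by a dimension argument.

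Zhang, Sun, Zhang, and Ge \cite{ZSZG26} obtained fields of polynomial size at constant rate, at the cost of an $\varepsilon n$ gap from the bound. They keep the decomposition and the determinant result of \cite{Con25}. For the case of many cycles they use a second matrix, made of power sums over the cycles, and assume that the characteristic is large. This corrects a matrix used in the first version of \cite{Con25}. A cycle decomposition also underlies the analogous result for random real matrices, known as unlabeled sensing \cite{UHV18}.

\subsection{Our results}

We prove Con's theorem in the following form.

\begin{restatable}{thm}{mainres}\label{thm:main}
Let $k\ge2$ and $n\ge 2k-1$, and put $N=\binom{n}{2k-1}^2(2k-1)!$. For every prime power $q\ge 3k^2N$, there is a vector $\ba\in\Fq^n$ with distinct nonzero entries such that $\RS$ is robust against the $(n-2k+1)$-permutation-insdel adversary.
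\end{restatable}

The statement in \cite[Theorem 1.17]{Con25} concerns primes
\[
q\ge 200\left(\binom{n}{2k-1}(2k)!\right)^2=800k^2\,(2k-1)!\cdot N,
\]
so it is contained in Theorem~\ref{thm:main}. The argument of \cite{Con25} in fact works for $q\ge 200k(k-1)N$. Our contribution is thus the proof, and not the field size. The application to secret-sharing follows as in \cite{Con25}.

\begin{cor}
Take $\ba$ from Theorem~\ref{thm:main}. To share $\sigma\in\Fq$, draw $f\in\Fq^{<k}[x]$ uniformly subject to $f(0)=\sigma$, and give $f(\alpha_i)$ to party $i$. Then any $k-1$ shares are uniform and independent, and any $2k-1$ shares determine $\sigma$ without the identities of their owners.
\end{cor}

\begin{proof}
The values of $f$ at $0$ and at any $k-1$ of the points $\alpha_i$ can be prescribed freely and determine $f$. This gives the first claim. A list of $2k-1$ shares is a possible output of the adversary, so it determines the codeword, and hence $f(0)$.
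\end{proof}

\paragraph{Comparison with \cite{Con25,ZSZG26}.}
Two colliding codewords give $2k-1$ linear equations $f(\alpha_{I_s})=g(\alpha_{J_s})$. The earlier proofs ask when the whole system is nonsingular. The answer depends on the number of cycles, and the singular systems then need an argument of their own.

We leave the equations with $I_s=J_s$ out of the determinant. The other equations are \emph{always} independent at generic points, whatever cycles they form (Lemma~\ref{lem:det}). We then impose the omitted equations one by one. With high probability, each of them lowers the dimension of the solution space, unless all solutions already have $f=g$. This one argument covers singular and nonsingular systems alike. The decomposition, the count of cycles, the merging step, and the power-sum matrix all disappear.

The individual tools are borrowed. The leading-coefficient induction in Lemma~\ref{lem:det} adapts \cite[Proposition 18]{CST23} and the first case of \cite[Proposition 3.10]{Con25}. The fact that an agreement gives a root of $f-g$ is used in \cite{CST23} to discard pairs with $k$ or more agreements. Charging a loss of rank to a single random point is a standard device, used for insdel errors in \cite{CGLZ25}. The new step is the separation of the two kinds of equations.

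\subsection{Summary and future directions}

The cycle structure of $(I,J)$ determines the rank of $V_{I,J}$, but it is not needed to prove robustness. We do not address the explicit constructions of \cite{Con25} or the small fields of \cite{ZSZG26}. It would be interesting to know whether the same separation also shortens the proof in \cite{ZSZG26} and removes its assumption on the characteristic.

\section{An algebraic condition}

We first restate robustness in terms of polynomials, as in \cite[Claim 1.11]{Con25}.

\begin{defi}
Let $\ba\in\Fq^n$. A pair $(I,J)$ of distinct-element sequences of length $2k-1$ is \emph{bad} for $\ba$ if there are $f\neq g$ in $\Fq^{<k}[x]$ with
\begin{equation}\label{eq:collision}
f(\alpha_{I_s})=g(\alpha_{J_s})\qquad\text{for all } s\in[2k-1].
\end{equation}
\end{defi}

\begin{claim}\label{clm:cond}
If $\ba$ has distinct entries and no pair is bad for $\ba$, then $\RS$ is robust against the $(n-2k+1)$-permutation-insdel adversary.
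\end{claim}

\begin{proof}
Put $t=n-2k+1$, and suppose that the codewords $c,c'$ of two polynomials $f\ne g$ yield the same output. Run one sequence of edits forward and the other backward. This turns a reordering of $c$ into a reordering of $c'$ in at most $2t$ operations. The length is unchanged, so at most $t$ of these are deletions, and at least $2k-1$ symbols of $c$ survive. Choose $2k-1$ of them, and let $I_s$ and $J_s$ be the positions of the $s$-th one in $c$ and in $c'$. Then $(I,J)$ is bad.
\end{proof}

Next, we introduce the minors that certify the independence of equations of the form~\eqref{eq:collision}.

\begin{defi}
Let $a,b\ge0$, and let $I,J$ be distinct-element sequences of length $a+b+1$. We denote by $V^{a,b}_{I,J}(\bX)$ the square matrix whose $s$-th row is
\[
\left(1,\;X_{I_s},\ldots,X_{I_s}^{a},\;X_{J_s},\ldots,X_{J_s}^{b}\right).
\]
\end{defi}

\begin{lemma}\label{lem:det}
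If $I_s\ne J_s$ for every $s$, then $\det V^{a,b}_{I,J}(\bX)$ is a nonzero polynomial over $\Fq$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. For $a=b=0$, the determinant is $1$. Otherwise we may assume that $a\ge1$, since exchanging $(I,a)$ with $(J,b)$ only permutes the columns. View the determinant as a polynomial in $Y=X_{I_1}$. As $J_1\ne I_1$, the entries of the first row that involve $Y$ are just $Y,\ldots,Y^a$.

If $Y$ appears in no other row, then the coefficient of $Y^a$ is $\pm\det V^{a-1,b}_{I',J'}$, where $I',J'$ are obtained from $I,J$ by deleting the first coordinate.

Otherwise, since neither sequence has repetitions, $b\ge1$ and $Y$ appears in exactly one other row $s$. This row has $J_s=I_1$ and contains $Y,\ldots,Y^b$. A term in the expansion of the determinant has degree $a+b$ in $Y$ precisely when it takes $Y^a$ from row $1$ and $Y^b$ from row $s$. These entries lie in different columns. Hence the coefficient of $Y^{a+b}$ is $\pm\det V^{a-1,b-1}_{I',J'}$, where now coordinates $1$ and $s$ are deleted.

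In either case, $I'$ and $J'$ still disagree on every coordinate, so the coefficient is nonzero by the induction hypothesis.
\end{proof}

\section{Existence of robust $[n,k]$ RS codes}

We now show that a fixed pair is rarely bad. The theorem then follows from a union bound.

\begin{prop}\label{prop:one-pair}
Let $I,J$ be distinct-element sequences of length $2k-1$, and let $\ba\in\Fq^n$ be uniformly random. Then $(I,J)$ is bad for $\ba$ with probability at most $(3k-1)(k-1)/q$.
\end{prop}

\begin{proof}
Order the equations in~\eqref{eq:collision} so that $I_s\ne J_s$ for $s\le d$ and $I_s=J_s$ for $s>d$. Let $U_0$ be the space of pairs $(f,g)$ of polynomials in $\Fq^{<k}[x]$ with $g(0)=0$, which has dimension $2k-1$. Let $U_s\subseteq U_0$ be the subspace defined by the first $s$ equations.

Suppose that $(I,J)$ is bad. Subtracting $g(0)$ from both polynomials shows that $U_{2k-1}$ contains a pair with $f\ne g$. In particular $U_{2k-1}\neq\{0\}$, so the dimension cannot drop at all $2k-1$ steps. Therefore one of the following events occurs.
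\begin{itemize}
\item $E$: the first $d$ equations are linearly dependent on $U_0$.
\item $E_s$, for some $s>d$: $U_s=U_{s-1}$, and this space contains a pair with $f\ne g$.
\end{itemize}

The event $E$ is impossible if $d=0$. Otherwise, write $d=a+b+1$ with $0\le a,b\le k-1$, and let $I',J'$ consist of the first $d$ coordinates of $I,J$. Take as unknowns $f_0,\ldots,f_{k-1},-g_1,\ldots,-g_{k-1}$, where $f_i,g_i$ are the coefficients of $x^i$ in $f,g$. Then $V^{a,b}_{I',J'}(\ba)$ is a $d\times d$ submatrix of the coefficient matrix of the first $d$ equations, so $E$ forces it to be singular. By Lemma~\ref{lem:det}, $\det V^{a,b}_{I',J'}(\bX)$ is nonzero, and its degree is $\binom{a+1}{2}+\binom{b+1}{2}\le k(k-1)$. Lemma~\ref{lem:sz} gives $\Pr[E]\le k(k-1)/q$.

Now let $s>d$ and $i=I_s=J_s$. Since neither sequence has repetitions, $\alpha_i$ occurs in no equation but the $s$-th. Condition on all the other entries of $\ba$; this determines $U_{s-1}$. If $U_{s-1}$ has no pair with $f\ne g$, then $E_s$ does not occur. Otherwise, fix one such pair. The event $E_s$ requires it to satisfy the $s$-th equation, that is, $(f-g)(\alpha_i)=0$. As $f-g$ has at most $k-1$ roots, $\Pr[E_s]\le(k-1)/q$.

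Altogether, the probability is at most $\bigl(k(k-1)+(2k-1)(k-1)\bigr)/q=(3k-1)(k-1)/q$.
\end{proof}

We restate the main theorem and complete its proof.

\mainres*

\begin{proof}
Choose $\ba\in\Fq^n$ uniformly at random. Reordering the equations in~\eqref{eq:collision} does not affect badness, so it suffices to consider the $N$ pairs $(I,J)$ in which $I$ is increasing. The entries of $\ba$ fail to be distinct and nonzero with probability at most $\binom{n+1}{2}/q$. Since $n\ge 2k-1\ge3$, we have $\binom{n+1}{2}\le n(n-1)\le N$. By Proposition~\ref{prop:one-pair}, the probability that this failure occurs or that some pair is bad is at most
\[
\frac{\bigl((3k-1)(k-1)+1\bigr)N}{q}<\frac{3k^2N}{q}\le1 .
\]
Hence some $\ba$ has distinct nonzero entries and no bad pair, and Claim~\ref{clm:cond} applies to it.
\end{proof}

\begin{remark}
It may help to follow Proposition~\ref{prop:one-pair} on the singular example of \cite[Remark 2.4]{Con25}, where $k=4$, $I=(1,2,3,4,5,6,7)$, and $J=(2,1,4,3,5,6,7)$. For typical $\ba$, the spaces $U_4,U_5,U_6$ have dimensions $3,2,1$. The line $U_6$ consists of the pairs $(g,g)\in U_0$ with $g(\alpha_1)=g(\alpha_2)$ and $g(\alpha_3)=g(\alpha_4)$. The seventh equation is therefore redundant, which is why the full determinant vanishes. The event $E_7$ does not occur, however, because every remaining pair has $f=g$.
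\end{remark}

\end{document}
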